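# Stability of moving dislocations in the Frenkel–Kontorova chain: the Atkinson–Cabrera conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atkinson and Cabrera found formal travelling waves in the driven, undamped Frenkel–Kontorova chain with parabolic wells. These waves were conjectured to be stable at all speeds above the last minimum $c_*$ of the force–velocity curve. We prove this for every value of the coupling. For $c>c_*$ the formal waves are true solutions and are nonlinearly asymptotically stable under localised perturbations. Both statements persist when the wells are joined smoothly across a narrow spinodal region. The threshold is sharp: just below $c_*$ the Atkinson–Cabrera waves exist and are nonlinearly unstable.

## 1. Introduction

Fix $\mu>0$ and consider the Hamiltonian chain with constant force $\sigma$,
$$\ddot u_n=u_{n+1}-2u_n+u_{n-1}+\mu\big(\sigma-u_n+\psi(u_n)\big),\qquad n\in\mathbb Z. \tag{1}$$
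The choice $\psi=\operatorname{sgn}$ is the two-well form of the model of Atkinson and Cabrera [1]. We say that it has *width* $0$. For fixed $\Lambda\ge1$, we say that $\psi$ has *width* $\delta>0$ if $\psi(u)=\operatorname{sgn}u$ for $|u|\ge\delta$ and $\psi$ has Lipschitz constant at most $\Lambda/\delta$. This includes smooth double-well potentials, with no symmetry assumed. A solution is a $C^1$ curve in $\ell^\infty$, with locally Lipschitz derivative, that satisfies (1) almost everywhere.

### The formal wave

For a speed $c>0$ put
$$T=1/c,\qquad \Omega(k)=\sqrt{\mu+2-2\cos k},\qquad \theta(k)=T\Omega(k)-k,\qquad \varphi(k)=\sin k-k\cos k .$$
A travelling wave $u_n(t)=W(t-nT)$ solves
$$\mathcal LW:=W''+(2+\mu)W-W(\cdot+T)-W(\cdot-T)=\mu(\sigma+\psi(W)).$$
Call $c$ *simple* if $\theta$ has exactly one real zero $k_0$, and $\theta'(k_0)<0$. Then the symbol $L(\xi)=\Omega(T\xi)^2-\xi^2$ of $\mathcal L$ has just two real zeros, both simple. They are $\pm\omega_0$, where $\omega_0=ck_0$. Define $\sigma_0$ and an even function $P$ by
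$$\sigma_0(c)=\frac{\mu}{\omega_0^2-k_0\sin k_0}=\frac{\mu}{\mu+\int_0^{k_0}\varphi},\qquad \widehat P(\xi)=\frac{\mu}{L(\xi)}-\frac{\sigma_0\omega_0^2}{\omega_0^2-\xi^2}, \tag{2}$$
where $\widehat P(\xi)=\int P(s)e^{-i\xi s}ds$. The poles cancel, so $\widehat P$ is holomorphic in a strip, where it equals $\mathrm{const}/(1+\xi^2)+O(|\xi|^{-4})$. Hence $P$ is Lipschitz and decays exponentially. Also $\int P=1-\sigma_0$. Set
$$\mu H(s)=P(s)+\sigma_0\omega_0\sin(\omega_0s)1_{s>0},$$
$$W_0(s)=2\mu\int_0^sH=2\int_0^sP+2\sigma_0(1-\cos\omega_0s)1_{s>0}. \tag{3}$$
Write $\mathfrak d_x$ for the Dirac mass at $x$. Then $\mathcal LH=\mathfrak d_0$ and $W_0(-\infty)=\sigma_0-1$, so $\mathcal LW_0=\mu(\sigma_0+\operatorname{sgn}s)$.

This is the Atkinson–Cabrera wave, and $\sigma_0(c)$ is its force–velocity curve. It leaves a non-decaying wake of infinite energy. It solves (1) with $\psi=\operatorname{sgn}$ only if it has the correct sign. We call it *admissible* if, for some $\kappa>0$,
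$$\operatorname{sgn}(s)\,W_0(s)\ge\kappa\min(|s|,1)\qquad(s\in\mathbb R). \tag{4}$$

Let $k_*=4.4934\ldots\in(\pi,3\pi/2)$ be the first positive zero of $\varphi$, and put
$$c_*=\Omega(k_*)/k_* .$$
Since $(\Omega/k)'=-(\mu+\int_0^k\varphi)/(k^2\Omega)$, the speeds $c\ge c_*$ correspond to $k_0\in(0,k_*]$. At a simple speed $k_0$ decreases with $c$, so by (2), $\sigma_0'(c)$ has the sign of $\varphi(k_0)$. Thus $c_*$ is the last minimum of $\sigma_0$.

### Previous results

The conjecture that the waves are stable above the last minimum goes back to [1]; see the accounts in [4] and [12, §1]. Carpio and Bonilla [5] supported it numerically.

The best previous result I know is due to Carpio [4]. Using positivity of the Green function for short times, she proved stability of sufficiently fast waves for parabolic wells, and asymptotic stability when there is damping. As Vainchtein, Cuevas-Maraver, Kevrekidis and Xu point out [12], that result does not reach the last minimum and does not connect the threshold with the sign of $\sigma_0'$. Instability on decreasing branches has been supported by heuristic and numerical arguments [5, 12].

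Admissibility has usually been checked numerically [5, 8]. Rigorous existence theorems were proved by Kreiner and Zimmer [7] for parabolic wells, and by Buffoni, Schwetlick and Zimmer [2, 3] for smooth wells, including slightly anharmonic ones. They concern the unforced chain with $k_0=\pi/2$ and speeds near $1$, and do not address stability.

### New results

Constants depend only on $\mu$, $c$ and $\Lambda$.

**Theorem 1 (existence).** *There is $c_-<c_*$ such that every $c>c_-$ is simple and has admissible $W_0$. For $c\ge c_*$ one has $P\ge0$.*

*Whenever $W_0$ is admissible and $\psi$ has sufficiently small width $\delta$, there is a force $\sigma=\sigma_0+O(\delta)$ for which (1) has a travelling wave $W$ of speed $c$ with*
$$W(0)=0,\qquad W(-\infty)=\sigma-1,\qquad \|W-W_0\|_\infty+\|W'-W_0'\|_\infty=O(\delta).$$

Fix this $\sigma$ and write $\bar u_j(t)=W(t-jT)$. We prescribe data at time $T/2$, between two transitions, and set
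$$\varepsilon=\sum_j(1+|j|)^4\big(|u_j-\bar u_j|+|\dot u_j-\dot{\bar u}_j|\big)(T/2),\qquad \mathcal N(t)=\sup_j\big(|u_j-\bar u_j|+|\dot u_j-\dot{\bar u}_j|\big)(t).$$

**Theorem 2 (stability).** *Let $\mu>0$ and $c>c_*$. There are $\delta_0,\varepsilon_0,C>0$ such that, if $\psi$ has width $\delta\in[0,\delta_0]$ and $\varepsilon\le\varepsilon_0$, then (1) has a unique solution for $t\ge T/2$, with the following properties.*

1. *$\mathcal N(t)\le C\varepsilon$ for all $t\ge T/2$.*
2. *Each $u_n$ with $n\ge1$ vanishes exactly once, at a time $nT+\tau_n$. With $\tau_0=0$, one has $|\tau_n-\tau_{n-1}|\le C\varepsilon n^{-4/3}$. In particular $\tau_n$ converges to some $\tau_\infty=O(\varepsilon)$.*
3. *$u_n(nT+\cdot)\to W(\cdot-\tau_\infty)$ in $C^1_{\rm loc}(\mathbb R)$ as $n\to\infty$.*

**Theorem 3 (instability).** *Let $\psi=\operatorname{sgn}$. Suppose that $c$ is simple, $W_0$ is admissible and $\sigma_0'(c)<0$. These conditions hold for all $c<c_*$ close to $c_*$. Then there is $\eta_0>0$ such that, for suitable data with arbitrarily small $\varepsilon$, two successive transition times satisfy $|\tau_N-\tau_{N-1}|\ge\eta_0$. By (4), these solutions do not stay close to any translate of the wave.*

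Convergence in Theorem 2 is necessarily local, because the distant wake keeps its original phase. The theorem covers fronts slower than the fastest phonons. For $\mu=1$, for example, $c_*\approx0.412$ while $\max\Omega'\approx0.618$.

For $c\ge c_*$, (3) gives $\sigma_0-1\le W_0\le1+3\sigma_0$. So if $\sigma_0<1/3$, small perturbations stay in a compact subset of $(-2,2)$, and Theorem 2 also applies to the periodic potential with wells at the odd integers. We make no claim about stability at $c=c_*$, about damped chains, or about the sine potential.

### Method

We start from the idea of Herrmann, Matthies, Schwetlick and Zimmer [6], who constructed phase transition waves in Fermi–Pasta–Ulam chains. If a profile crosses a narrow spinodal region transversally, and the crossing is pinned, then the nonlinearity is a localised source with Lipschitz constant $O(\delta)$. The non-Fredholm linear part can be inverted on such sources by removing its poles.

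We apply this to the initial value problem, pinning each particle at its own crossing time. This gives a convolution equation for the gaps between crossings. (A related reformulation of front motion as an implicit map appears in [9].) The main new ingredients are a factorisation that proves $P\ge0$, a trigonometric identity that excludes unstable modes for $c>c_*$, and a cancellation that gives summable decay although the free kernel need not be summable.

## 2. Proof of Theorem 1

### Parabolic wells

Let $c\ge c_*$. Choose $k\in(0,k_*]$ with $\Omega(k)=ck=:\omega_0$, and put
$$\lambda=\omega_0^2,\qquad q=-k\sin k,\qquad b(x)=\sin\big((k-|x|)_+\big),\qquad a(x)=\varphi\big((k-|x|)_+\big)\ge0 .$$
Since $\varphi'(x)=x\sin x$ and $\varphi''+\varphi=2\sin$, we have
$$b''+b=\mathfrak d_k+\mathfrak d_{-k}-2\cos k\,\mathfrak d_0,\qquad a''+a=2b+2q\,\mathfrak d_0 .$$
That is,
$$(1-p^2)\hat b(p)=2(\cos kp-\cos k),\qquad (1-p^2)\hat a(p)=2(\hat b(p)+q). \tag{5}$$
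Hence $L(\omega_0p)=(1-p^2)(\lambda-\hat b(p))$ and $\lambda-\hat b(0)=\mu$. If $\lambda-\hat b$ has no real zero, then $c$ is simple, $\sigma_0=\mu/(\lambda+q)$, and
$$\widehat P(\omega_0p)=\frac{\sigma_0}{2}\,\frac{\hat a(p)}{\lambda-\hat b(p)} . \tag{6}$$

*Case $k\le\pi$.* Here $b\ge0$ and $\int b<\lambda$. So $\lambda-\hat b\ne0$, and the Neumann series for (6) gives $P\ge0$ and $P(0)>0$.

*Case $\pi<k\le k_*$.* Now $b$ changes sign, while $q>0$ and $\cos k<0$. By (5), $\hat b(\hat b+q)=\hat e$, where
$$e=\tfrac12a(\cdot-k)+\tfrac12a(\cdot+k)+|\cos k|\,a\ge0 .$$
Therefore
$$(\lambda+q+\hat b)(\lambda-\hat b)=\lambda(\lambda+q)-\hat e .$$
The left side is positive at $p=0$, so $\int e<\lambda(\lambda+q)$. Thus $\lambda-\hat b\neq0$, and
$$\frac{\hat a}{\lambda-\hat b}=\frac{(\lambda+q+\hat b)\hat a}{\lambda(\lambda+q)-\hat e}.$$
By the Neumann series, $P\ge0$ and $P(0)>0$ will follow if $qa+a*b$ is nonnegative everywhere and positive at $0$.

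Let $\Phi(x)=\frac14\int_0^xy\varphi(y)\,dy$. Then $\Phi''+\Phi=\varphi$, $\Phi(0)=\Phi'(0)=0$, and $\Phi>0$ on $(0,k]$. The even $C^2$ function $a*b$ vanishes for $x\ge2k$ and satisfies $(a*b)''+a*b=2e$. Solving from the right gives
$$a*b(x)=\begin{cases}\Phi(2k-x),&k\le x\le2k,\\ \Phi(x)+2|\cos k|\,\Phi(k-x)+\tfrac12k\varphi(k)\sin(k-x),&0\le x\le k.\end{cases}$$
Only the last term can be negative, and only when $y=k-x\in(\pi,k]$. There $0\le\varphi(k)\le\varphi(y)$ and $|\sin y|\le|\sin k|$, so this term is at least $-\frac12qa(x)$. Hence $qa+a*b\ge0$, and its value at $0$ is at least $2|\cos k|\Phi(k)>0$.

In both cases (4) follows from (3).

At $k=k_*$ the factorisation shows that the operator $\lambda-b*$ is invertible on $L^1\cap L^\infty$. The functions $a,b$ depend continuously on $k$ in this space. So for $k$ slightly above $k_*$ the speed is still simple, and $P$ changes little in $L^1\cap L^\infty$. The bound $\int_0^sP\ge\mathrm{const}\cdot\min(s,1)$ for $s>0$ therefore persists, and so does (4).

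### Narrow spinodal regions

Assume (4) and put $v=W_0'(0)=2\mu H(0)>0$. Fix $s_0\in(0,T/8)$ such that $W_0'\ge3v/4$ on $I=[-2s_0,2s_0]$. We always take $2\delta/v<s_0$. The next lemma is the key estimate of [6].

**Lemma 4.** *Let $X_1,X_2\in C^1[-s_0,s_0]$ satisfy $X_i(0)=0$ and $X_i'\ge v/2$. Then $\psi(X_i(s))=\operatorname{sgn}s$ for $|s|>2\delta/v$, and*
$$\|\psi(X_1)-\psi(X_2)\|_1\le4\Lambda v^{-2}\delta\,\|X_1'-X_2'\|_\infty .$$

*Proof.* The first claim is clear, and it implies the second when $\delta=0$. For $\delta>0$, integrate the bound $(\Lambda/\delta)|s|\,\|X_1'-X_2'\|_\infty$ over $|s|\le2\delta/v$. ∎

Let $\mathcal B\subset L^1$ be the closed set of functions $G$ supported in $|s|\le2\delta/v$ with $|G|\le2+\Lambda$. Put
$$W_G=W_0+\mu H*G-\mu(H*G)(0).$$
As $H$ is bounded and Lipschitz, $W_G-W_0$ and its derivative are $O(\delta)$. Also $W_G(0)=0$. So for small $\delta$, $W_G$ satisfies (4) with $\kappa/2$, and $W_G'\ge 2v/3$ on $I$.

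By Lemma 4, the map $G\mapsto\psi(W_G)-\operatorname{sgn}$ sends $\mathcal B$ to itself with Lipschitz constant $O(\delta)$. Its fixed point gives a wave $W=W_G$ with force $\sigma=\sigma_0-\mu(H*G)(0)$. This proves Theorem 1. ∎

Write $g=\psi(W)$. Its total variation is at most $2\Lambda$, and the formulas for $W_0$ and $W_G$ give
$$W(\cdot-\tau)-W=\mu H*\big(g(\cdot-\tau)-g\big). \tag{7}$$

## 3. The Green function along the front

In this section $c$ is simple. Let $\Gamma$ be the two circles $\{(k,\omega):k\in\mathbb R/2\pi\mathbb Z,\ \omega=\pm\Omega(k)\}$, with measure $dk$. On $\Gamma$ put $\Theta=T\omega-k \pmod{2\pi}$ and $\nu=1/(4\pi i\omega)$. Thus $\Theta=\theta(k)$ on one circle and $\Theta=-\theta(-k)$ on the other. The linear chain has Green function
$$K_j(t)=\int_\Gamma\nu e^{i(\omega t-jk)}=\frac1{2\pi}\int_{-\pi}^\pi\frac{\sin(\Omega t-jk)}{\Omega}\,dk,\qquad K_j^+=K_j1_{t>0}.$$

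We use van der Corput's lemma [10, Ch. VIII]: if $p\ge2$ and $|\phi^{(p)}|\ge M$ on an interval, then $|\int e^{i\phi}f|\le C_pM^{-1/p}(\|f\|_\infty+\|f'\|_1)$.

Differentiating $\Omega\Omega'=\sin k$ twice shows that $\Omega''=\Omega'''=0$ would force $\sin k=\cos k=0$. So these derivatives have no common zero, and
$$\Big|\int_\Gamma e^{i(\omega t-jk)}f\Big|\le C(1+|t|)^{-1/3}\|f\|_{C^1}. \tag{8}$$

Each circle has exactly one point where $e^{i\Theta}=1$, and there $\Theta'<0$. Define
$$\beta_s=e^{i\Theta}\,\frac{\nu e^{i\omega s}-A_s\Theta'}{1-e^{i\Theta}},\qquad E_j(s)=\int_\Gamma e^{ij\Theta}\beta_s\quad(j\ge0),$$
where $A_s$ is constant on each circle and is chosen to cancel the pole. Then $\beta_s$ is real analytic, $\beta_0$ is nonzero at the critical points of $\Theta$, and
$$\beta_s=e^{i\omega s}\beta_0+\Theta'\chi_s \tag{9}$$
with $\chi_s$ smooth in $(s,k)$.

For $j\ge1$ the integral of $e^{ij\Theta}\Theta'$ over each circle vanishes. Hence $E_{j-1}(s)-E_j(s)=K_j(jT+s)$. By (8), $E_j\to0$ in $C^1_{\rm loc}$. Therefore $E_j(s)=\sum_{m>j}K_m(mT+s)$.

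**Lemma 5.** (i) *The sums $\sum_{m=l}^{l'}K_{j-m}(t-mT)$ and their first $t$-derivatives are bounded uniformly in $j,l,l',t$.*

(ii) *$H(s)=\sum_{m\in\mathbb Z}K_m^+(mT+s)$. In particular, $H=K_0^++E_0$ on $(-T,T)$.*

*Proof.* (i) Sum the geometric series under the integral and split the result into two principal values. Away from the poles the integrands are bounded. Near a pole, freezing the smooth amplitude causes a bounded error. It remains to bound
$$\mathrm{p.v.}\int_{-x_0}^{x_0}e^{i(t\Omega(k_0+x)-jx)}\,\frac{dx}x$$
uniformly in $t,j$, for a fixed small $x_0$. We use the standard argument for Hilbert transforms along curves [11].

Let $p\in\{2,3\}$ be minimal with $\Omega^{(p)}(k_0)\ne0$, and put $x_1=\min(x_0,|t|^{-1/p})$. For $|x|\le x_1$ the phase is affine up to $O(|t||x|^p)$. This error contributes $O(1)$, and an affine phase gives a bounded Dirichlet integral. If $x_1<x_0$, van der Corput's lemma bounds the remaining part by $C|t|^{-1/p}/x_1=C$.

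(ii) The sum, call it $\tilde H$, converges locally uniformly. It is bounded by (i), and the equation for $K^+$ gives $\mathcal L\tilde H=\mathfrak d_0$. So $H-\tilde H$ is a combination of $\cos\omega_0s$ and $\sin\omega_0s$. Since $H(-\infty)=0$, it suffices to prove $\tilde H(-\infty)=0$.

For $-T<s\le0$ and $n\ge1$,
$$\tilde H(s-nT)=\sum_{m\ge1}\int_\Gamma\nu e^{i\omega s}e^{i(m\Theta-nk)}.$$
Insert a smooth cutoff that equals $1$ near the points where $e^{i\Theta}=1$ and is supported where $\Theta'<0$. For this part, two integrations by parts bound the $m$th term by $C(m+n)^{-2}$. For the other part, sum the geometric series, using (8) for the remainder. The result is the $n$th Fourier coefficient of a smooth function. Both parts tend to $0$ as $n\to\infty$, uniformly in $s$. ∎

For $|z|<1$ define
$$R[f](z)=\sum_{j\ge0}z^j\int_\Gamma e^{ij\Theta}f=\int_\Gamma\frac{f}{1-ze^{i\Theta}} .$$
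For a critical point $Q$ of $\Theta$, put $z_Q=e^{-i\Theta(Q)}$, and let $p\in\{2,3\}$ be the order of vanishing of $\Theta-\Theta(Q)$ at $Q$.

**Lemma 6.** *Let $f$ be real analytic. Then $R[f]$ continues holomorphically across the unit circle away from the points $z_Q$.*

*Suppose that $z_Q$ comes from only one critical point, and that $f$ vanishes there to order $r\ge0$. Then near $z_Q$, $R[f]$ is a meromorphic function of $\zeta=(1-z_Q/z)^{1/p}$. Its pole at $\zeta=0$ has order at most $(p-1-r)_+$, and exactly $p-1$ if $r=0$.*

*Proof.* Fix $|z_0|=1$. Near each solution of $z_0e^{i\Theta}=1$ on $\Gamma$, replace the contour by a small upper semicircle in the $k$-plane. The new integral is holomorphic near $z_0$. For $|z|<1$, $R[f]$ equals this integral minus $2\pi\sum f/\Theta'$, summed over the roots of $ze^{i\Theta}=1$ in the half-discs. No root is real when $|z|<1$, so the same branches of roots are selected for all such $z$ near $z_0$. Simple roots contribute holomorphic terms.

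Near $Q$, write $1-z_Qe^{i\Theta}=\varkappa^p$ with a holomorphic coordinate $\varkappa$. The roots are $\varkappa=\epsilon\zeta$ with $\epsilon^p=1$. This gives meromorphy and the bound on the order.

The coefficient of $\zeta^{1-p}$ is a nonzero multiple of $f(Q)\sum\epsilon$, summed over the selected roots. As $z\to z_Q$ radially, $\Theta-\Theta(Q)$ is purely imaginary at the roots. So they are asymptotically the vertices of a regular $p$-gon centred at $Q$ with no real vertex, and some but not all are selected. For $p=2,3$, a nonempty proper set of $p$th roots of unity has nonzero sum. ∎

## 4. The characteristic function

Put
$$F=R[\nu]=\sum_{j\ge1}K_j(jT)z^j,\qquad D=R[\beta_0]=\sum_{j\ge0}E_j(0)z^j .$$
By Section 3,
$$(1-z)D(z)=H(0)-F(z),\qquad D(0)=H(0). \tag{10}$$
At a simple speed both functions are holomorphic at $z=1$. Hence $F(1)=H(0)$ and $D(1)=F'(1)$.

Let $h=-\Omega\theta'=\Omega-T\sin k$. Since $\theta(k+2\pi)=\theta(k)-2\pi$, the image of $dk/\Omega$ under $\theta$ modulo $2\pi$ has density
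$$\rho(\phi)=\sum_{k\in\mathbb R:\ \theta(k)=\phi}\frac1{|h(k)|}.$$
We have $K_j(jT)=\frac1{2\pi}\int_{-\pi}^{\pi}\sin(j\theta)\,dk/\Omega$. With the Poisson kernel $\mathcal P_r(x)=1+2\sum_{j\ge1} r^j\cos jx$, this gives
$$\operatorname{Im}F(re^{i\vartheta})=\frac1{8\pi}\int_0^\pi\big[\mathcal P_r(\phi-\vartheta)-\mathcal P_r(\phi+\vartheta)\big]\big[\rho(\phi)-\rho(-\phi)\big]d\phi . \tag{11}$$
If $\pm\vartheta$ are regular values of $\theta$, letting $r\uparrow1$ yields
$$\operatorname{Im}F(e^{i\vartheta})=\tfrac14[\rho(\vartheta)-\rho(-\vartheta)]. \tag{12}$$
Thus $F'(1)=\rho'(0)/2$. Now $\rho'(0)=(\Omega h'/h^3)(k_0)$, and $T\Omega(k_0)=k_0$ gives $(\Omega h')(k_0)=\varphi(k_0)$. So
$$D(1)=\frac{\varphi(k_0)}{2h(k_0)^3},\quad\text{which has the sign of }\sigma_0'(c). \tag{13}$$

**Proposition 7.** *Let $c>c_*$. The points $z_Q$ are pairwise distinct and different from $\pm1$. The function $D$ has no zero in the closed unit disc with these points removed.*

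*Proof. Step 1: critical values.* Modulo $2\pi$, the set where $\theta'\ge0$ is $\{k\in(0,\pi):\sin k\ge c\Omega(k)\}$. Squaring gives a quadratic inequality in $\cos k$. So this set is empty, a point, or a closed interval with $\theta'>0$ in its interior. We claim that $0<\theta<\pi$ on it. It suffices to check this at a critical point $k\in(0,\pi)$, where $\sin k=c\Omega(k)$.

First, $\theta(k)=T(\mu+\int_0^k\varphi)/\Omega(k)>0$.

Next suppose $\theta(k)\ge\pi$. Then $x=k+\pi$ satisfies $cx\le\Omega(k)$. For $J(y)=c^2y^2-2\cos y-\mu-2$, this gives
$$J(x)\le0,\qquad J'(x)=2c(cx-\Omega(k))\le0 .$$
The function $J'(y)/(2y)=c^2+(\sin y)/y$ decreases on $(0,k_*]$. If $x\le k_*$, it follows that $J(k_*)\le0$. This contradicts $c>c_*$, because $\cos k_*<0$.

If $x>k_*$, use $2\sin(k_*/2)/k_*>0.346$ and
$$2\sin(k/2)\le1+0.363k<0.346(k+\pi)\qquad(0\le k\le\pi).$$
The first inequality follows from concavity and the tangent at $k=2.4$. We obtain $c^2x^2>\mu+(0.346x)^2>\Omega(k)^2$, again a contradiction.

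This proves the claim. Two critical points in $(0,\pi)$ have different critical values, and the critical values on the second circle are their negatives. The assertions about $z_Q$ follow.

*Step 2: comparison of $\rho(\phi)$ and $\rho(-\phi)$.* By Step 1, $\theta'<0$ wherever $\theta\in[-\pi,0]+2\pi\mathbb Z$. So each such value is attained exactly once on $\mathbb R$. Let $\theta(k_\pi)=\pi$. Then $\theta^{-1}(0,\pi)=(k_\pi,k_0)$, and $\theta$ maps $[k_0,k_\pi+2\pi]$ homeomorphically onto $[-\pi,0]$.

For $k_+\in[k_\pi,k_0]$ define $k_-$ by $\theta(k_-)=-\theta(k_+)$. It depends continuously on $k_+$. Write $k_\pm=l\mp m$ and $\Omega_\pm=\Omega(k_\pm)$. Then $0<m<\pi$ for $k_+\in(k_\pi,k_0)$, and
$$\Omega_++\Omega_-=2cl .$$
In particular $l>0$, and
$$c^2l^2\le\tfrac12(\Omega_+^2+\Omega_-^2)=\mu+2-2\cos l\cos m .$$
If $l=k_*$, this would give $c\le c_*$. At $k_+=k_0$ we have $l=k_0<k_*$. By continuity, $0<l<k_*$ throughout.

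Dividing $\Omega_-^2-\Omega_+^2=4\sin l\sin m$ by $2cl$ gives $\Omega_--\Omega_+=2T\sin l\sin m/l$. Also $\sin k_--\sin k_+=2\cos l\sin m$. Hence
$$h(k_-)-h(k_+)=2T\sin m\,\frac{\varphi(l)}{l}>0\qquad(k_\pi<k_+<k_0). \tag{14}$$
Every regular value $\phi\in(0,\pi)$ has a preimage $k_+$ with $h(k_+)>0$. By (14),
$$\rho(\phi)\ge1/h(k_+)>1/h(k_-)=\rho(-\phi).$$

*Step 3: zeros.* By (11) and (12), $\operatorname{Im}F>0$ on the open upper half-disc and at the regular points of the open upper semicircle. By conjugation, $F(z)\ne F(1)$ at all nonreal points under consideration. The same positivity gives $F'\ge0$ on $(-1,1)$. As $F$ is nonconstant, it is strictly increasing on $[-1,1]$. Now (10) and (13) finish the proof. ∎

## 5. Summable decay

Let $\mathcal A$ be the space of power series $\sum x_nz^n$ with finite norm $\sup_n(1+n)^{4/3}|x_n|$. Multiplication is a bounded bilinear operation on $\mathcal A$.

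**Proposition 8.** *Let $c>c_*$. Then $1/D\in\mathcal A$, and*
$$\|R[\Theta'f]\|_{\mathcal A}\le C\|f\|_{C^2},\qquad \|R[f]/D\|_{\mathcal A}\le C\|f\|_{C^4},$$
$$\|B(\alpha,f)\|_{\mathcal A}\le C\|\alpha\|_{C^4}\|f\|_{C^4},\qquad\text{where }B(\alpha,f)=R[\alpha f]-\frac{R[\alpha\beta_0]\,R[f]}{D}.$$

*Proof.* The first inequality follows from one integration by parts and (8).

Next we use Darboux's method. Suppose a function is holomorphic in the disc, continues across the circle away from the $z_Q$, and is holomorphic in $\zeta$ near each $z_Q$. Expand Cauchy's contour to a circle of radius larger than $1$ with radial slits from the $z_Q$. The jump across each slit is $O((|z|-1)^{1/3})$. So the coefficients are $O(n^{-4/3})$, and the function belongs to $\mathcal A$.

By Lemma 6, $D$ has a pole of order exactly $p-1$ in $\zeta$ at $z_Q$. Together with Proposition 7, this shows that $1/D\in\mathcal A$, and that $R[f]/D\in\mathcal A$ for analytic $f$.

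Now let $\alpha$ and $f$ be analytic. The form $B$ is unchanged if we subtract a constant from $\alpha$ or a multiple of $\beta_0$ from $f$. To study it near a given $z_Q$, we may therefore assume $\alpha(Q)=f(Q)=0$. Then $R[\alpha f]$ has no pole, and the quotient has pole order at most $2(p-2)-(p-1)\le0$. So $B(\alpha,f)\in\mathcal A$.

Finally, the zeros of $\Theta'$ have multiplicity at most two. By Hermite interpolation, each $f\in C^4$ can be written as $f_0+\Theta'f_1$. Here $f_0$ lies in a fixed finite-dimensional space of analytic functions, and $\|f_0\|_{C^4}+\|f_1\|_{C^2}\le C\|f\|_{C^4}$. This gives the second inequality. Decompose $\alpha$ in the same way. The terms of $B$ containing a factor $\Theta'$ are bounded by the first two inequalities. The remaining term is a bilinear map from a finite-dimensional space into $\mathcal A$. ∎

## 6. Proof of Theorem 2

Lemma 9 and formulas (15)–(18) require only that $c$ is simple and $W_0$ is admissible.

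**Lemma 9.** *For each small $\eta\in(0,s_0)$ there is $\eta'>0$ such that the following holds. If $\delta\le\eta'$ and $\mathcal N((n-\frac12)T)\le\eta'$, then the solution continues uniquely to time $(n+\frac12)T$. During this period:*

- *$u_j>\delta$ for $j<n$, and $u_j<-\delta$ for $j>n$;*
- *$u_n$ has a single zero $nT+\tau_n$, and $|\tau_n|\le\eta$;*
- *$\dot u_n\ge v/2$ on $nT+I$, and $|u_n|>\delta$ when $|t-nT|\ge\eta$.*

*Proof.* Translate so that $n=0$. Take $r\in(0,\eta)$ small and $\eta'=r^2$. Suppose that, up to some time, $u_j$ lies on the same side of $[-\delta,\delta]$ as $\bar u_j$, except possibly for $j=0$ and $|t|<r$. Then the difference of the forces $\psi$ is bounded and confined to that exceptional set. Gronwall's inequality and an integration in time give
$$\mathcal N(t)\le Cr,\qquad |u_0-\bar u_0|(t)\le Cr(r+|t|).$$
Since $W$ satisfies (4) with $\kappa/2$, for small $r$ these bounds imply the assumed inequalities with a uniform margin. They also give $\dot u_0\ge v/2$ on $I$. By continuity, all these statements hold throughout $[-T/2,T/2]$ for any solution.

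For $\delta>0$, existence and uniqueness follow from Picard's theorem. For $\delta=0$, join the two linear evolutions at the first zero of $u_0$. The same estimates show that this is a solution, and transversality shows that every solution has this form. ∎

### An exact equation for the crossings

Suppose Lemma 9 applies for $n=1,\dots,N$. Put $g_n(s)=\psi(u_n(nT+s))$ for $|s|\le T/2$, and $g_n(s)=\operatorname{sgn}s$ otherwise. With $g_0=g$ and $\tau_0=0$, define
$$d_n=\tau_n-\tau_{n-1},\qquad \gamma_n=g_n-g(\cdot-\tau_n),\qquad q_n=g_{n-1}-g_n .$$
Both $\gamma_n$ and $q_n$ are supported in $I$.

The solution of the homogeneous linear chain with the given initial perturbation is
$$w_j(t)=\int_\Gamma e^{i(\omega t-jk)}f,\qquad\|f\|_{C^4}\le C\varepsilon .$$
Apply Duhamel's formula and substitute $g_m-g=-\sum_{l=1}^m q_l$. For $T/2\le t\le(N+\frac12)T$ this gives
$$u_j(t)-\bar u_j(t)=w_j(t)-\mu\sum_{l=1}^N\int\sum_{m=l}^NK^+_{j-m}(t-mT-s')\,q_l(s')\,ds' . \tag{15}$$
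By Lemma 5(i),
$$\mathcal N(t)\le C\varepsilon+C\sum_{l\le N}\|q_l\|_1 . \tag{16}$$

Take $j=n\le N$ and $t=nT+s$ with $s\in I$. By Lemma 5(ii), the inner sum in (15) equals $(H-E_{n-l})(s-s')$ for $l\le n$. It vanishes for $l>n$. Using (7), we get
$$u_n(nT+s)=W(s-\tau_n)+\mu H*\gamma_n(s)+Y_n(s), \tag{17}$$
where
$$Y_n(s)=w_n(nT+s)+\mu\sum_{l=1}^nE_{n-l}*q_l(s). \tag{18}$$

### The nonlinear terms

Let $y_n=\|Y_n\|_{C^1(I)}$ and $y_0=0$. Apply Lemma 4 to $u_n(nT+\tau_n+\cdot)$ and $W$. By (17), $\|\gamma_n\|_1\le C\delta(\|\gamma_n\|_1+y_n)$. So for small $\delta$,
$$\|\gamma_n\|_1\le C\delta y_n . \tag{19}$$
Evaluating (17) at $s=\tau_n$ gives $|Y_n(\tau_n)|\le C\delta y_n$. Hence
$$|Y_n(0)|\le C(\eta+\delta)y_n . \tag{20}$$

The function $g(\cdot-\tau_{n-1})-g(\cdot-\tau_n)$ has integral $2d_n$, has $L^1$ norm at most $2\Lambda|d_n|$, and is supported in $|s|\le\eta+2\delta/v$. It differs from $q_n$ by $\gamma_{n-1}-\gamma_n$. Writing $q_n=2d_n\mathfrak d_0+r_n$, we therefore have
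$$\|q_n\|_1\le C(|d_n|+y_n+y_{n-1}),\qquad \|r_n\|_{C^1(I)^*}\le C(\eta+\delta)(|d_n|+y_n+y_{n-1}). \tag{21}$$

### Closing the estimate

For a sequence $x_n$ write $\tilde x=\sum_{n=1}^Nx_nz^n$. The following identities hold modulo $z^{N+1}$. Put $\mathcal E_s=R[\beta_s]$ and $\mathcal W_s=zR[e^{i\omega s}e^{i\Theta}f]$, so that $\mathcal E_0=D$. Then (18) reads
$$\tilde Y(s)=\mathcal W_s+2\mu\,\mathcal E_s\tilde d+\mu\langle\tilde r,\mathcal E_{s-s'}\rangle,$$
where the pairing is in the variable $s'$. Set $s=0$, solve for $\tilde d$, and substitute back:
$$2\mu\tilde d=\frac{\tilde Y(0)}D-\frac{\mathcal W_0}D-\mu\Big\langle\tilde r,\frac{\mathcal E_{-s'}}D\Big\rangle,$$
$$\tilde Y(s)=\frac{\mathcal E_s}D\tilde Y(0)+\Big(\mathcal W_s-\frac{\mathcal E_s\mathcal W_0}D\Big)+\mu\Big\langle\tilde r,\ \mathcal E_{s-s'}-\frac{\mathcal E_s\mathcal E_{-s'}}D\Big\rangle .$$

By (9), the two differences in the last line are $zB(e^{i\omega s},e^{i\Theta}f)$ and $B(e^{i\omega s},e^{-i\omega s'}\beta_0)$, up to terms covered by the first two inequalities of Proposition 8. So all the series acting on $\tilde Y(0)$ and $\tilde r$ are smooth $\mathcal A$-valued functions of $s,s'$. The two expressions containing $\mathcal W$ are $O(\varepsilon)$ in $C^1(I;\mathcal A)$.

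Put $M_N=\max_{1\le n\le N}n^{4/3}(|d_n|+y_n)$. Then (20) and (21) give
$$M_N\le C\varepsilon+C(\eta+\delta)M_N,$$
with $C$ independent of $N,\eta,\delta$. Fix $\eta$, and then $\delta_0\le\eta'$, so that $C(\eta+\delta_0)\le\frac12$. We obtain $M_N\le2C\varepsilon$.

By (21) and (16), $\|q_n\|_1\le C\varepsilon n^{-4/3}$ and $\mathcal N\le C\varepsilon$ up to time $(N+\frac12)T$. If $\varepsilon_0$ is small, Lemma 9 therefore applies for $n=N+1$. It also applies for $n=1$. Induction proves global existence, uniqueness, and assertions 1 and 2.

For assertion 3, take $N=\infty$ and $t=jT+s$ in (15), with $s$ in a bounded interval. For fixed $l$ and large $j$, the inner sum is $(H-E_{j-l})(s-s')$, and $E_{j-l}\to0$ in $C^1_{\rm loc}$. Lemma 5(i) and $\sum\|q_l\|_1<\infty$ allow dominated convergence, also for the derivatives. By (19), $\sum_lq_l=g-g(\cdot-\tau_\infty)$ in $L^1$. So by (7),
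$$u_j(jT+\cdot)\to W+\mu H*\big(g(\cdot-\tau_\infty)-g\big)=W(\cdot-\tau_\infty)\quad\text{in }C^1_{\rm loc}. \qquad ∎$$

## 7. Proof of Theorem 3

By (4), (10) and (13), $D(0)>0>D(1)$. So $D$ has a zero in $(0,1)$. Let $r\in(0,1)$ be the smallest modulus of a zero of $D$, and let $m+1$ be the largest multiplicity of a zero on $|z|=r$. Put $\lambda_n=(n+1)^mr^{-n}$.

The coefficients of $1/D$ and $F/D$ are $O(\lambda_n)$. By (10), $F=H(0)\ne0$ at every zero of $D$, so $F/D$ has a pole of order $m+1$ on $|z|=r$. Its coefficients therefore cannot be $o(\lambda_n)$. Hence there are $c_1>0$ and arbitrarily large $N$ for which the $N$th coefficient has modulus at least $c_1\lambda_N$.

Fix such an $N$ and put $\epsilon=\eta_1/\lambda_N$, with $\eta_1$ to be chosen independently of $N$. Choose the perturbation whose free evolution is $w_j(t)=\epsilon K_j(t)$. Its size is $\varepsilon=O(\epsilon)$, which tends to $0$ as $N\to\infty$.

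As long as Lemma 9 applies, we have $\gamma_n=0$ and $Y_n(\tau_n)=0$. Put $S_n=\sum_{l\le n}|d_l|$. The derivatives of $K_j$ are uniformly bounded, as are those of $E_j$ on bounded sets. So (18) gives
$$\epsilon K_n(nT)+2\mu\sum_{l=1}^nE_{n-l}(0)d_l=e_n,\qquad |e_n|\le C(\epsilon+S_n)^2 .$$
In terms of generating series,
$$2\mu\tilde d=(\tilde e-\epsilon F)/D . \tag{22}$$

We show by induction that Lemma 9 applies and that $|d_n|\le C_1\epsilon\lambda_n$ for $n\le N$, with a suitable $C_1\ge1$. Since $\lambda_l\le r^{n-l}\lambda_n$ for $l\le n$,
$$\sum_{l\le n}\lambda_l\le C\lambda_n,\qquad\sum_{l\le n}\lambda_{n-l}\lambda_l^2\le C\lambda_n^2 .$$
Assume the claim for indices below $n$. By (16), $\mathcal N((n-\frac12)T)\le CC_1\eta_1$. So Lemma 9 applies if $\eta_1$ is small, and $|d_n|\le2\eta$. Hence $|e_n|\le C(\epsilon+S_{n-1})^2+C\eta|d_n|$, and (22) yields
$$|d_n|\le C\epsilon\lambda_n+CC_1^2(\epsilon\lambda_n)^2+C\eta|d_n| .$$
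Choose first $\eta$ small, then $C_1$ large, then $\eta_1$ small. Since $\epsilon\lambda_n\le\eta_1$, the induction closes.

Now $|e_l|\le CC_1^2(\epsilon\lambda_l)^2$ for all $l\le N$. The $N$th coefficient of (22) gives
$$2\mu|d_N|\ge c_1\eta_1-CC_1^2\eta_1^2\ge\tfrac12c_1\eta_1,$$
after decreasing $\eta_1$ if necessary. This proves the theorem with $\eta_0=c_1\eta_1/(4\mu)$. ∎
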